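# Completeness for the Intuitionistic Modal μ-Calculus

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The *intuitionistic modal μ-calculus* extends intuitionistic modal logic with the least and greatest fixed points of all positive formulas. The main theorem of this paper is that Kozen's fixed point axioms are complete for it. This section describes the logic, reviews earlier work and states the results.

### 1.1 What Is the Intuitionistic Modal μ-Calculus?

An intuitionistic dynamic logic in the sense of Zenger's thesis [29] adds a few selected fixed points to an intuitionistic modal logic. Examples are the master modality $\nu p.(\varphi\wedge\Box p)$, common knowledge $\nu p.(\varphi\wedge\bigwedge_a\Box_a p)$ and 'eventually' $\mu p.(\varphi\vee\Diamond p)$. The μ-calculus contains all of these. It lets least and greatest fixed points depend on each other, and it allows recursion through implications, as in $\mu p.((\Box p\to q)\to r)$.

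Formulas are evaluated in *dynamic models*, which carry an intuitionistic order and modal relations. In general these are unrelated. In *expanding models*, the setting of intuitionistic temporal logic, they satisfy two confluence conditions.

### 1.2 State of the Art

Kozen [14] proposed an axiomatization of the classical μ-calculus in 1983. Walukiewicz [25] proved it complete; see [8, 24] for later accounts.

Over an intuitionistic base, complete Hilbert-style systems are known for individual operators: common knowledge [17], the master modality [29] and 'eventually' [4]. For expanding models, Fernández-Duque, McLean and Zenger added co-implication and axiomatized the modal language [9] and the language of linear temporal logic [10]. These results are the subject of Chapters 6 and 7 of [29].

For the full μ-calculus, Pacheco [21] gives a non-wellfounded proof system over the constructive modal logic CK. Afshari and Grotenhuis [1] give non-wellfounded and cyclic systems for the version with the Lewis arrow. To our knowledge, no complete Hilbert-style axiomatization was known for either logic.

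Uniform interpolation holds for intuitionistic propositional logic [22], for constructive modal logic without fixed points [11] and for the classical μ-calculus [6]. Interpolation for the intuitionistic master modality is Question 2 of [29].

### 1.3 Motivation

The completeness theorems above treat one operator at a time. One would like to know whether induction and coinduction suffice for all fixed points. There is reason for doubt, since the natural axioms for 'henceforth' are incomplete over expanding models [5].

The Gödel translation does not settle the question by itself. It reduces intuitionistic validity to classical validity. But a classical derivation of a translated formula may use fixed points that are not upward closed, and the intuitionistic axioms do not mention these. We show that the intuitionistic axioms nevertheless imply their existence.

### 1.4 Contributions

1. **Completeness over dynamic models** (Theorem 5.3). Kozen's axioms are complete for the full intuitionistic μ-calculus, with arbitrary alternation and arbitrary positive recursion. This holds for the language with $\Box$, for the language with $\Box$ and $\Diamond$ (with or without fallible worlds), and for the Lewis arrow.
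2. **Interpolation** (Theorem 6.2). These four logics have uniform and Lyndon interpolation. The master modality fragment has neither, and even lacks Craig interpolation.
3. **Completeness over expanding models** (Theorem 7.2). With co-implication, Kozen's axioms derive every valid formula whose recursion does not pass through an implication or co-implication. This holds in branching and in linear time, with arbitrary alternation, and it yields the finite model property and decidability. The restriction cannot be dropped, since the full language is not recursively axiomatizable over expanding models.

### 1.5 Structure of the Paper and Sources of the Material

Section 2 fixes the definitions. Section 3 proves the main tool, which transfers fixed points from one ordered structure to a larger one. Sections 4–6 apply it to dynamic models, and Section 7 treats expanding models.

Walukiewicz's theorem is used as a black box. Without fixed points, the Boolean envelope of Section 4 is due to McKinsey and Tarski [18], its modal version to Wolter and Zakharyaschev [28], and segments to Wijesekera [26]. Section 7 uses the simulation construction of Muller and Schupp [20] and a variant of the moments of [9]. It also uses Kozen's method of strengthening an induction by its context [14], organized along strongly connected components as in [23].

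## 2 Preliminaries

### 2.1 Syntax and Semantics

Fix a finite set of agents $a$. Formulas are given by the grammar
$$\varphi::=\bot\mid p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid\Box_a\varphi\mid\Diamond_a\varphi\mid\mu p.\varphi\mid\nu p.\varphi .$$
An occurrence of a variable is *positive* if it lies in an even number of antecedents, and *negative* otherwise. In $\mu p.\varphi$ and $\nu p.\varphi$, all free occurrences of $p$ in $\varphi$ must be positive. We also consider the language without diamonds, and the language whose only modalities are the Lewis arrows $\varphi\rightsquigarrow_a\psi$. The left argument of $\rightsquigarrow_a$ counts as an antecedent.

**Definition 2.1.** A *dynamic model* $(W,\le,(R_a)_a,V)$ is a poset with binary relations $R_a$ and a valuation $V$. Its *propositions* are the upsets of $W$, and $V$ assigns a proposition to each variable. The propositional connectives have their Kripke semantics, and

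- $w\models\Box_a\varphi$ iff $u\models\varphi$ whenever $w\le v\,R_a\,u$;
- $w\models\Diamond_a\varphi$ iff every $v\ge w$ has an $R_a$-successor $u$ with $u\models\varphi$;
- $w\models\varphi\rightsquigarrow_a\psi$ iff $u\models\varphi$ implies $u\models\psi$ whenever $w\le v\,R_a\,u$.

The binders $\mu$ and $\nu$ denote least and greatest fixed points in the lattice of propositions.

A *fallible model* has in addition an upset $F$ such that, for each $a$, $F$ is closed under $R_a$ and every world of $F$ has an $R_a$-successor. Its propositions are the upsets containing $F$, and $\bot$ denotes $F$.

Fallible models are the semantics of CK [19, 21]. Our conventions for $F$ ensure that $\bot\to\varphi$ is valid.

### 2.2 Axiomatizations

**Definition 2.2.** Each system below contains the intuitionistic tautologies, modus ponens, and Kozen's axioms and rules
$$\varphi(\mu p.\varphi)\to\mu p.\varphi,\qquad \frac{\varphi(\psi)\to\psi}{\mu p.\varphi\to\psi},\qquad \nu p.\varphi\to\varphi(\nu p.\varphi),\qquad\frac{\psi\to\varphi(\psi)}{\psi\to\nu p.\varphi}.$$
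The modal principles are as follows, for each agent.

| System | Modalities | Principles | Models |
|---|---|---|---|
| $\mu\mathrm{iK}$ | $\Box$ | $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$; from $\varphi$ infer $\Box\varphi$ | dynamic |
| $\mu\mathrm{CK}$ | $\Box,\Diamond$ | those of $\mu\mathrm{iK}$; $\Box(\varphi\to\psi)\to(\Diamond\varphi\to\Diamond\psi)$ | fallible |
| $\mu\mathrm{WK}$ | $\Box,\Diamond$ | those of $\mu\mathrm{CK}$; $\neg\Diamond\bot$ | dynamic |
| $\mu\mathrm{iA}$ | $\rightsquigarrow$ | those of iA | dynamic |

The logic iA [15] infers $\varphi\rightsquigarrow\psi$ from $\varphi\to\psi$ and has the axioms
$$(\varphi\rightsquigarrow\psi)\wedge(\psi\rightsquigarrow\chi)\to(\varphi\rightsquigarrow\chi),$$
$$(\varphi\rightsquigarrow\psi)\wedge(\varphi\rightsquigarrow\chi)\to(\varphi\rightsquigarrow\psi\wedge\chi),\qquad(\varphi\rightsquigarrow\chi)\wedge(\psi\rightsquigarrow\chi)\to(\varphi\vee\psi\rightsquigarrow\chi).$$

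Soundness is routine. Until the end of Section 6, $\Lambda$ is one of the four systems and $H$ is its Lindenbaum algebra.

By the usual induction on formulas, every formula induces an operation on $H$. It is monotone in the variables that occur only positively, and antitone in those that occur only negatively. Kozen's axioms and rules say that $\mu$ gives the least *prefixed* point ($f(x)\le x$) and $\nu$ the greatest *postfixed* point ($x\le f(x)$). The lattice $H$ is not assumed to be complete.

### 2.3 The Classical μ-Calculus

*Classical formulas* are those of the classical μ-calculus with modalities $[a]$ and one further modality $[i]$. They are *valid* if they hold in all Kripke models.

A *modal μ-algebra* is a Boolean algebra with operators $[i],[a]$ that preserve finite meets, in which every classical formula has a value under every valuation. Here $\mu$ and $\nu$ are read as least prefixed and greatest postfixed points. By the De Morgan laws, it suffices that formulas in negation normal form have values. Kozen's classical system is sound in these algebras, so its completeness can be stated as follows.

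**Theorem 2.3** (Walukiewicz [25]). *A valid classical formula has value $1$ in every modal μ-algebra, under every valuation.*

## 3 Transferring Fixed Points

We need to construct fixed points in lattices that are not complete. The following notion records which maps are known to have them.

**Definition 3.1.** Let $\mathcal P$ be a class of posets closed under finite products. A *fixed point clone* on $\mathcal P$ is a class $\mathcal C$ of monotone maps between members of $\mathcal P$ such that:

1. $\mathcal C$ contains the projections and is closed under composition and tupling.
2. If $f:P\times Q\to Q$ is in $\mathcal C$, then each $f(p,\cdot)$ has a least prefixed point and a greatest postfixed point. As functions of $p$, both belong to $\mathcal C$.

By Bekić's principle [3], condition 2 holds for $Q_1\times Q_2$ if it holds for $Q_1$ and $Q_2$: solve the second equation with the first unknown as a parameter, and substitute.

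**Example 3.2.** Consider the finite products $P$ of copies of $H$ and its order dual $H^{op}$. A map $P\to H$ belongs to $\mathcal C_0$ if it is induced by a formula that is positive in the $H$-arguments, negative in the $H^{op}$-arguments, and has no other free variables. For maps $P\to H^{op}$ the polarities are reversed. Maps into products are tuples. This is a fixed point clone; in $H^{op}$, the roles of $\mu$ and $\nu$ are exchanged.

**Definition 3.3.** Let $\mathcal C$ be a fixed point clone on $\mathcal P$ and $L$ a bounded distributive lattice. A *presentation* of $L$ over $\mathcal C$ is a class $\mathcal U$ of monotone maps $P\to L$, with $P\in\mathcal P$, such that:

1. The members of $\mathcal U$ with domain $P$ form a bounded sublattice of $L^P$.
2. $\mathcal U$ is closed under precomposition with maps of $\mathcal C$.
3. Every element of $L$ lies in the range of a member of $\mathcal U$.

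Below, $\bar u$ denotes a tuple of members of $\mathcal U$ with a common domain. A monotone map $h:L^n\to Q$, with $Q\in\mathcal P$, is *regular* if $h\circ\bar u\in\mathcal C$ for all $\bar u$. A map $L^n\to L$ is *good* if it is built with $0,1,\wedge,\vee$ from projections and maps $u\circ h$, where $u\in\mathcal U$ and $h$ is regular.

**Lemma 3.4** (Transfer Lemma). *If $f$ is good, then $f\circ\bar u\in\mathcal U$ for all $\bar u$. The tuples of good maps form a fixed point clone on the finite powers of $L$.*

*Proof.* The first claim follows from conditions 1 and 2 of a presentation. It implies that $h\circ(f_1,\dots,f_n)$ is regular whenever $h$ is regular and the $f_j$ are good. Hence good maps are closed under composition. By Bekić's principle, it remains to treat fixed points in one variable.

Let $f(\bar z,x)$ be good. Collect the regular maps in its definition into one regular map $h:L^{n+1}\to Q$. By distributivity,
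$$f(\bar z,x)=s(\bar z,h(\bar z,x))\vee\big(x\wedge s'(\bar z,h(\bar z,x))\big),$$
where $s(\bar z,y)$ and $s'(\bar z,y)$ are lattice combinations of the $z_j$ and of terms $u(y)$ with $u\in\mathcal U$. Therefore
$$f(\bar z,x)\le x\iff s(\bar z,h(\bar z,x))\le x.\tag{1}$$

We solve this inequality in $Q$. Put $k(\bar z,y)=h(\bar z,s(\bar z,y))$. For every $\bar u$, the maps $(p,y)\mapsto u_j(p)$ and $(p,y)\mapsto s(\bar u(p),y)$ belong to $\mathcal U$. Since $h$ is regular, the map $(p,y)\mapsto k(\bar u(p),y)$ belongs to $\mathcal C$.

By condition 3 and closure under products, every $\bar z$ has the form $\bar u(p)$. So $k(\bar z,\cdot)$ has a least prefixed point $m(\bar z)$. The map $m$ is monotone because $k$ is. It is regular because $m\circ\bar u$ is the least prefixed point of a map of $\mathcal C$.

The map $\bar z\mapsto s(\bar z,m(\bar z))$ is therefore good. Its value satisfies (1), since $h(\bar z,s(\bar z,m(\bar z)))\le m(\bar z)$. If $x$ satisfies (1), then $y=h(\bar z,x)$ satisfies $k(\bar z,y)\le y$. Hence $m(\bar z)\le y$, and $s(\bar z,m(\bar z))\le s(\bar z,y)\le x$. So we have found the least prefixed point of $f(\bar z,\cdot)$. The argument for greatest postfixed points is order dual. ∎

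## 4 The Classical Cover

This section embeds $H$ into a modal μ-algebra. Complements are written $-z$.

**Definition 4.1.** Let $H'$ be $H$ or the algebra of propositions of a model. A *cover* of $H'$ consists of a modal μ-algebra $C$, elements $c_a\in C$, and a bounded lattice embedding $e:H'\to C$ with a right adjoint $J$. We require $[i]=eJ$ and, for the connectives in the language,
$$g\to h=J(-eg\vee eh),\qquad \Box_ah=J[a]eh,$$
$$\Diamond_ah=J(c_a\vee\langle a\rangle eh),\qquad g\rightsquigarrow_ah=J[a](-eg\vee eh).$$

Since $e$ is an embedding, $Je$ is the identity.

### 4.1 The Boolean Envelope

Let $X$ be the set of prime filters of $H$. Identify $h\in H$ with $\{w\in X: h\in w\}$, and let $B$ be the Boolean algebra generated by these sets. For a relation $K$ on $X$, let $K(w)$ be the set of successors of $w$. Put $[K]b=\{w:K(w)\subseteq b\}$ and $\langle K\rangle b=-[K]{-b}$.

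Write $I$ for $[\subseteq]$. The prime filter theorem gives $I(-g\cup h)=g\to h$.

In the languages with boxes, let $w\,K_a\,u$ iff $\Box_ah\in w$ implies $h\in u$ for all $h$. Again by the prime filter theorem, $[K_a](-g\cup h)=\Box_a(g\to h)$.

For $\mu\mathrm{iA}$, let $w\,K_a\,u$ iff $g\rightsquigarrow_ah\in w$ and $g\in u$ imply $h\in u$ for all $g,h$. The axioms say that "$g\rightsquigarrow_a h\in w$" is a preorder on $H$ that extends $\le$ and is compatible with $\wedge$ and $\vee$. The prime filter theorem in the quotient lattice gives $[K_a](-g\cup h)=g\rightsquigarrow_ah$.

Every element of $B$ is a finite intersection of sets $-g\cup h$. Hence $I$ and $[K_a]$ map $B$ into $H$, and $Ib$ is the largest element of $H$ contained in $b$.

Let $\mathcal U_1$ consist of the lattice combinations of maps $p\mapsto h(p)$ and $p\mapsto -g(p)$, where $h:P\to H$ and $g:P\to H^{op}$ belong to $\mathcal C_0$. This is a presentation of $B$. Let $\mathcal C_1$ be the fixed point clone of good maps given by Lemma 3.4.

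**Lemma 4.2.** *The maps $I,[K_a]:B\to H$ are regular. If $f\in\mathcal C_1$, then its dual $\bar b\mapsto-f(-\bar b)$ is in $\mathcal C_1$.*

*Proof.* Write $u\in\mathcal U_1$ in conjunctive normal form as $\bigcap_j(-g_j\cup h_j)$. Then $I\circ u=\bigwedge_j(g_j\to h_j)$. This formula has the required polarities, so $I\circ u\in\mathcal C_0$. The same argument applies to $[K_a]$.

The clone $\mathcal C_0$ is preserved when the orders of domain and codomain are both reversed. If $u:P\to B$ is in $\mathcal U_1$, then so is $-u:P^{op}\to B$. Hence, if $h:B^n\to Q$ is regular, so is $\bar b\mapsto h(-\bar b)$ as a map into $Q^{op}$. The dual of $u\circ h$ is therefore good, and the De Morgan laws finish the proof. ∎

Thus $I$, $[K_a]$ and their duals belong to $\mathcal C_1$ as maps $B\to B$. Put $[i]=I$ and $[a]=[K_a]$. By induction, every classical formula in negation normal form defines a good map of its literals. So $B$ is a modal μ-algebra. For $\mu\mathrm{iK}$ and $\mu\mathrm{iA}$ it is a cover of $H$, with $e$ the inclusion and $J=I$.

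### 4.2 Segments

Now let $\Lambda$ be $\mu\mathrm{CK}$ or $\mu\mathrm{WK}$. The diamond does not distribute over disjunction, and a second extension is needed.

A set $S\subseteq K_a(w)$ is *$a$-admissible at $w$* if $\Diamond_a\bot\in w$, or if $S$ meets every $h$ with $\Diamond_ah\in w$. Enlarging $S$ within $K_a(w)$ preserves admissibility.

**Lemma 4.3.** *For $b\in B$, the set $K_a(w)\cap b$ is $a$-admissible at $w$ iff $w$ lies in $\Diamond_a\bot\cup-\Diamond_aI(-b)$.*

*Proof.* We may assume $\Diamond_a\bot\notin w$. If $\Diamond_aI(-b)\in w$, the set is not admissible, because $b$ misses $I(-b)$.

Conversely, suppose that $\Diamond_ah\in w$ and $K_a(w)\cap b\cap h=\emptyset$. Put $g=I(-h\cup-b)$. As $K_a(w)$ is an upset, it is contained in $g$, so $\Box_ag\in w$. Also $g\wedge h\le I(-b)$. The axiom for $\Diamond_a$ now gives $\Diamond_aI(-b)\in w$. ∎

Taking $b=X$ shows that $K_a(w)$ itself is admissible. Let $Y$ be the set of pairs $(w,(S_a)_a)$ in which each $S_a$ is $a$-admissible at $w$. The projection $\pi:Y\to X$ is onto. For $b\in B$, define the subsets
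$$\mathrm{All}_a\,b=\{(w,S): S_a\subseteq b\},\qquad\mathrm{Some}_a\,b=\{(w,S):S_a\cap b\neq\emptyset\}$$
of $Y$. Let $C$ be the lattice generated by these sets and the sets $\pi^{-1}b$. It is a Boolean algebra, because the generators are closed under complement.

Every element of $C$ is a finite union of sets of the form
$$z=\pi^{-1}b_0\cap\bigcap_a\Big(\mathrm{All}_a\,b_a\cap\bigcap_j\mathrm{Some}_a\,b_{aj}\Big).$$
If any point over $w$ lies in $z$, then the point with $S_a=K_a(w)\cap b_a$ does. So Lemma 4.3 gives
$$\pi[z]=b_0\cap\bigcap_a\Big(\big(\Diamond_a\bot\cup-\Diamond_aI(-b_a)\big)\cap\bigcap_j\langle K_a\rangle(b_a\cap b_{aj})\Big).\tag{2}$$
Hence $\exists z=\pi[z]$ and $\forall z=-\pi[-z]$ define maps $C\to B$. Put
$$e=\pi^{-1},\qquad J=I\forall,\qquad[i]=eJ,\qquad[a]=\mathrm{All}_a\forall,\qquad c_a=e(\Diamond_a\bot).$$

**Lemma 4.4.** *These data form a cover of $H$.*

*Proof.* Let $\mathcal U_2$ consist of the lattice combinations of maps $\pi^{-1}f$, $\mathrm{All}_af$ and $\mathrm{Some}_af$, where $f:B^n\to B$ is in $\mathcal C_1$. This is a presentation of $C$ over $\mathcal C_1$.

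The map $b\mapsto\Diamond_aIb$ belongs to $\mathcal C_1$, and so does its dual. Thus every operation on the right of (2) belongs to $\mathcal C_1$. Writing members of $\mathcal U_2$ in disjunctive normal form, we see that $\exists$ is regular. Both $\mathcal C_1$ and $\mathcal U_2$ are closed under duals, so $\forall$ is regular too.

It follows that $[i]$, $[a]$ and their duals $\pi^{-1}\langle\subseteq\rangle\exists$ and $\mathrm{Some}_a\exists$ are good. The operators $[i]$ and $[a]$ preserve finite meets. By Lemma 3.4, $C$ is a modal μ-algebra.

Since $\pi$ is onto, $e$ is an embedding and $\forall\pi^{-1}b=b$. The map $J$ is its right adjoint, and $J(-eg\cup eh)=I(-g\cup h)=g\to h$. Finally, (2) gives
$$\forall[a]eh=-\pi[\mathrm{Some}_a(-h)]=[K_a]h=\Box_ah,$$
$$\forall(c_a\cup\langle a\rangle eh)=-\pi[-c_a\cap\mathrm{All}_a(-h)]=\Diamond_a\bot\cup\Diamond_ah=\Diamond_ah .$$
Both values lie in $H$, so they are unchanged by $I$. ∎

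We call $B$ or $C$, according to the language, the *canonical cover* of $H$.

## 5 Completeness

Write $[i^*]\chi$ for $\nu x.(\chi\wedge[i]x)$, and take fresh variables $c_a$. The translation $t$ commutes with $\bot,\wedge,\vee,\mu,\nu$, and
$$t(p)=[i^*]p,\qquad t(\varphi\to\psi)=[i^*](t\varphi\to t\psi),\qquad t(\Box_a\varphi)=[i^*][a]t\varphi,$$
$$t(\Diamond_a\varphi)=[i^*](c_a\vee\langle a\rangle t\varphi),\qquad t(\varphi\rightsquigarrow_a\psi)=[i^*][a](t\varphi\to t\psi).$$
The first clause also applies to bound variables. For $\mu\mathrm{WK}$, replace $c_a$ by $\bot$. In a cover, the variable $c_a$ always denotes the element $c_a$.

**Lemma 5.1.** *In any cover and under any valuation $v$, the value of $t\varphi$ is the image under $e$ of the value of $\varphi$ under $J\circ v$.*

*Proof.* The map $[i]=eJ$ is an interior operator, so $[i^*]=[i]$. We use induction on $\varphi$. Definition 4.1 covers all cases except the fixed points. For these, the induction hypothesis says that the translated body induces $F(x)=ef(Jx)$, where $f$ is induced by the original body.

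Since $Je$ is the identity, $e(\mu f)$ and $e(\nu f)$ are fixed points of $F$. If $F(x)\le x$, then $f(Jx)\le Jx$, and so $e(\mu f)\le eJx\le x$. If $x\le F(x)$, then $Jx\le f(Jx)$. So $Jx\le\nu f$ and $x\le ef(\nu f)=e(\nu f)$. ∎

**Lemma 5.2.** *If $\varphi$ is valid over the models of $\Lambda$, then $t\varphi$ is valid.*

*Proof.* Take a Kripke model with relations $R_i$ and $R_a$. As $[i]$ occurs in $t\varphi$ only through $[i^*]$, we may assume that $R_i$ is a preorder. We may even assume that it is a partial order. To see this, pass to $W\times\omega$, put $(w,n)<(v,m)$ iff $w\,R_i\,v$ and $n<m$, and pull back the $R_a$ and the valuation. The projection is a bisimulation.

The model is now a dynamic model. For $\mu\mathrm{CK}$, add one fallible world that is comparable only to itself. Make it an $R_a$-successor of itself and of every world satisfying $c_a$. In each case the power set of the original model is a cover of the algebra of propositions, where $e$ deletes the fallible world if there is one. By Lemma 5.1, $t\varphi$ holds everywhere. ∎

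**Theorem 5.3** (Completeness). *Let $\Lambda$ be $\mu\mathrm{iK}$, $\mu\mathrm{CK}$, $\mu\mathrm{WK}$ or $\mu\mathrm{iA}$. The following are equivalent:*

1. *$\varphi$ is derivable in $\Lambda$.*
2. *$\varphi$ is valid over the models of $\Lambda$.*
3. *$t\varphi$ is valid.*

*Proof.* Item 1 implies item 2 by soundness, and item 2 implies item 3 by Lemma 5.2. Assume item 3, and consider the canonical cover with the valuation $p\mapsto e(p)$. By Theorem 2.3, $t\varphi$ has value $1$. By Lemma 5.1, this value is $e(\varphi)$. As $e$ is injective, $\varphi$ is the top element of $H$. ∎

The theorem extends to the reflexive and S4 epistemic models of [29, Chapter 4]. A *triangle model* is a dynamic model in which $w\le v\,R_a\,u$ implies $w\,R_a\,u$.

**Corollary 5.4.** *The extensions of $\mu\mathrm{iK}$ by $\Box_a\varphi\to\varphi$, by $\Box_a\varphi\to\Box_a\Box_a\varphi$, and by both are complete for the reflexive, the transitive, and the reflexive and transitive triangle models, respectively.*

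*Proof.* Replace each $\Box_a\psi$ by $\psi\wedge\Box_a\psi$, by $\nu x.\Box_a(\psi\wedge x)$, or by $\nu x.(\psi\wedge\Box_ax)$, respectively. Let $\tilde R_a$ be $\le$ followed by $R_a$. In any dynamic model, these formulas define the boxes of ${\le}\cup\tilde R_a$, of $\tilde R_a^{+}$ and of $({\le}\cup R_a)^*$. These relations give triangle models of the required kind. So a formula valid over such models becomes a theorem of $\mu\mathrm{iK}$. The added axioms prove each replacement equivalent to $\Box_a\psi$. ∎

## 6 Interpolation

The canonical cover also translates classical formulas back into intuitionistic ones.

**Lemma 6.1.** *For every classical formula $\chi$ there is a formula $\chi^\flat$ in the language of $\Lambda$ such that:*

1. *Every variable that occurs free and positively (negatively) in $\chi^\flat$ does so in $\chi$, and no $c_a$ occurs in $\chi^\flat$.*
2. *If $t\varphi\to\chi$ is valid, then $\Lambda\vdash\varphi\to\chi^\flat$.*
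3. *If $\chi\to t\psi$ is valid, then $\Lambda\vdash\chi^\flat\to\psi$.*

*Proof.* The negation normal form of $\chi$ defines a good map $f$ on the canonical cover, with one argument for each literal occurring in it. Substitute $e(h_p)$ for each literal $p$ and $-e(g_p)$ for each literal $\neg p$, and apply $J$.

The resulting function of the arguments $h_p\in H$ and $g_p\in H^{op}$ belongs to $\mathcal C_0$. For the cover $B$, this follows from Lemma 3.4 and the regularity of $I$. For the cover $C$, first note that $\bar b\mapsto\forall f(\pi^{-1}\bar b)$ belongs to $\mathcal C_1$, and then argue as for $B$.

So this function is induced by a formula that is positive in the $h_p$ and negative in the $g_p$. Obtain $\chi^\flat$ by substituting $p$ for $h_p$ and $g_p$, and then $\Diamond_a\bot$ for $c_a$. This gives item 1.

Let $z$ be the value of $\chi$ under the valuation used in Theorem 5.3. Then $\chi^\flat=Jz$ in $H$. If $t\varphi\to\chi$ is valid, then $e(\varphi)\le z$ by Theorem 2.3 and Lemma 5.1, and so $\varphi\le Jz$. If $\chi\to t\psi$ is valid, then $Jz\le Je(\psi)=\psi$. ∎

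**Theorem 6.2** (Interpolation). *Each of the four systems has the following properties.*

1. *(Uniform interpolation.) For all $\varphi$ and $p$ there are formulas $\exists p\,\varphi$ and $\forall p\,\varphi$, whose free variables are among those of $\varphi$ other than $p$, such that for every $\psi$ in which $p$ is not free,*
$$\vdash\varphi\to\psi\iff\ \vdash\exists p\,\varphi\to\psi,\qquad\qquad\vdash\psi\to\varphi\iff\ \vdash\psi\to\forall p\,\varphi .$$
2. *(Lyndon interpolation.) If $\vdash\varphi\to\psi$, then there is $\theta$ with $\vdash\varphi\to\theta$ and $\vdash\theta\to\psi$, such that every variable occurring free and positively (negatively) in $\theta$ does so in both $\varphi$ and $\psi$.*

*Proof.* Classical validity has property 1 by [6] and property 2 by [2]. If $\vdash\varphi\to\psi$, then $t\varphi\to t\psi$ is valid by Theorem 5.3. The translation $t$ preserves polarities and adds only the variables $c_a$. By Lemma 6.1, the formulas $(\exists p\,t\varphi)^\flat$ and $(\forall p\,t\varphi)^\flat$ satisfy item 1. For item 2, take $\chi^\flat$, where $\chi$ is a Lyndon interpolant of $t\varphi\to t\psi$. ∎

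The logic IM of [29, Chapter 3] has one box and only the fixed point $\Box^*\varphi=\nu x.(\varphi\wedge\Box x)$. The classical obstacle to interpolation (cf. [16]) applies to it.

**Proposition 6.3.** *IM does not have Craig interpolation.*

*Proof.* Let $\varphi=p\wedge\Box^*(p\to r\wedge\Box\Box p)$ and
$$\psi=\Big(q\wedge\Box^*\big((q\to\Box q')\wedge(q'\to\Box q)\wedge\neg(q\wedge q')\big)\Big)\to\Box^*(q\to r).$$
Suppose a world satisfies $\varphi$ and the antecedent of $\psi$. Then $r$ holds after any even number of modal steps, and $\neg q$ holds after any odd number. So $\varphi\to\psi$ is valid.

Consider $\omega$ with the discrete order and the successor relation. Let $p$ and $q$ denote the even numbers and $q'$ the odd numbers. An interpolant would hold at $0$ exactly when $r$ holds at all even numbers. No formula of linear temporal logic in the single variable $r$ expresses this [27]. ∎

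## 7 Expanding Models

### 7.1 Syntax, Semantics and Axiomatization

We add *co-implication* to the language with boxes and diamonds: $w\models\varphi\ominus\psi$ iff some $v\le w$ satisfies $\varphi$ but not $\psi$. The argument $\psi$ counts as an antecedent.

A dynamic model is *expanding* if each $R_a$ is forth-up and forth-down confluent. The first condition says that $w\,R_a\,u$ and $w\le w'$ imply $w'\,R_a\,u'$ for some $u'\ge u$. The second is its order dual. In expanding models, $\Box_a$ and $\Diamond_a$ have their classical truth conditions.

The system $\mu\mathrm{biM}$ extends $\mu\mathrm{WK}$, taken in the larger language, by
$$\varphi\to\psi\vee(\varphi\ominus\psi),\qquad\frac{\varphi\to\psi\vee\chi}{(\varphi\ominus\psi)\to\chi},$$
$$\Diamond_a(\varphi\vee\psi)\to\Diamond_a\varphi\vee\Diamond_a\psi,\qquad\Box_a(\varphi\vee\psi)\to\Box_a\varphi\vee\Diamond_a\psi .$$
The system $\mu\mathrm{biLTL}$ has one agent and the further axiom $\Box\varphi\leftrightarrow\Diamond\varphi$.

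**Definition 7.1.** A formula is *stratified* if it has no subformula $\mu p.\psi$ or $\nu p.\psi$ in which a free occurrence of $p$ in $\psi$ lies within an implication or co-implication.

The usual definitions of the operators of LTL, CTL and PDL by fixed points are stratified.

**Theorem 7.2.** *For a stratified formula $\varphi$, the following are equivalent:*

1. *$\varphi$ is derivable in $\mu\mathrm{biM}$.*
2. *$\varphi$ is valid over expanding models.*
3. *$\varphi$ is valid over finite expanding models.*

*The same holds for $\mu\mathrm{biLTL}$ and the expanding models whose relation is a total function. Hence validity of stratified formulas is decidable over both classes.*

For the proof, we first use Theorem 5.3 to replace fixed point formulas by nondeterministic automata. We then build a countermodel from finite trees of bounded size, on which the automata run in parallel.

### 7.2 Automata

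A formula is *plain* if it is built from variables with $\bot,\top,\wedge,\vee,\Box_a,\Diamond_a,\mu,\nu$. Its *dual* $\sigma^\partial$ exchanges each connective with its De Morgan dual. If the variables denote upsets, the fixed points of a plain formula are the same in the power set as in the lattice of upsets, because all approximants are upsets.

An *automaton* has a finite set of states, each with a *priority* in $\omega$ and a finite set of *options*. An option consists of a set $P$ of variables and, for each $a$, a state $q_a$ and a set of states $N_a$. The *body* of a state $q$ is
$$f_q=\bigvee_{\text{options of }q}\Big(\bigwedge P\wedge\bigwedge_a\big(\Box_aq_a\wedge\bigwedge_{r\in N_a}\Diamond_ar\big)\Big).$$
The equations $q=f_q$ are solved in the usual nested way [3]. Higher priorities are outermost, odd priorities take least fixed points, and even priorities take greatest fixed points. The solution $\|q\|$ is given by a plain formula.

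A *run* on a tree labels each node by a state and one of its options, subject to four conditions:

- The variables in $P$ are true at the node.
- Every $a$-child has a state in $N_a\cup\{q_a\}$.
- Every member of $N_a$ is the state of some $a$-child.
- On each infinite branch, the highest priority seen infinitely often is even.

**Lemma 7.3.** *For every plain $\sigma$ there is an automaton with a state $q$ such that:*

1. *$\mu\mathrm{WK}\vdash\sigma\to\|q\|$.*
2. *If a tree has a run starting in $q$, then $\sigma$ is classically true at its root.*

*Proof.* The standard translation [3, 12] turns $\sigma$ into an alternating parity automaton. Each of its states $s$ has a finite set of clauses, and a clause is a finite set of variables and expressions $\Box_as'$ and $\Diamond_as'$. The translation uses only distributivity and fixed point laws. It is therefore correct for all monotone readings of the modalities on a power set.

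Let $\mathbb D$ be a deterministic parity automaton that reads binary relations on these states. It accepts $\rho_1\rho_2\dots$ iff every infinite path $s_0\,\rho_1\,s_1\,\rho_2\dots$ satisfies the parity condition.

The states of our automaton are pairs $(\rho,m)$, where $\rho$ is such a relation and $m$ is a state of $\mathbb D$. The priority is that of $m$. Each choice of a clause $c(s)$ for every $s$ in the range of $\rho$ gives an option. Let $P$ be the set of variables in the chosen clauses, and put
$$\rho_a=\{(s,s'):\Box_as'\in c(s)\},\qquad q_a=(\rho_a,\,m\cdot\rho_a),$$
$$N_a=\{(\rho',\,m\cdot\rho'):\rho'=\rho_a\cup\{(s,s')\}\text{ for some }\Diamond_as'\in c(s)\}.$$
Let $q=(\{(s_0,s_0)\},m_0)$, where $s_0$ and $m_0$ are the initial states.

A run gives the verifier a strategy in the alternating automaton. She plays $c(s)$, and she answers $\Diamond_as'$ with a child labelled by the corresponding member of $N_a$. Each infinite play is a path through a word accepted by $\mathbb D$. This proves item 2.

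For item 1, suppose that $\sigma$ holds at a world of a dynamic model. Fix a positional winning strategy for the verifier in the alternating automaton, reading $\Box_a$ as $[\le][R_a]$ and $\Diamond_a$ as $[\le]\langle R_a\rangle$. In the game for $\|q\|$, she chooses the option given by the clauses of this strategy.

If her opponent follows $\Box_aq_a$, each pair in $\rho_a$ is a step consistent with her strategy. Suppose instead that he selects the diamond for $\rho_a\cup\{(s,s')\}$ and a world $v$ above the current one. She answers with the $R_a$-successor of $v$ that her strategy gives for $\Diamond_as'$. This world is also a legal move for her opponent at each $\Box_a$. Thus all paths through the relations read are plays consistent with her strategy, and $\mathbb D$ accepts.

So $\sigma\to\|q\|$ is valid over dynamic models. By Theorem 5.3 it is derivable. ∎

### 7.3 Types and Moments

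Now let $H$ be the Lindenbaum algebra of $\mu\mathrm{biM}$, and define $X$ and $B$ as in Section 4.1. Order $X$ by inclusion. Put $w\,R_a\,u$ iff, for all $h$, $\Box_ah\in w$ implies $h\in u$, and $h\in u$ implies $\Diamond_ah\in w$.

If $F$ is a filter with $\Diamond_aF\subseteq w$, it extends to a prime filter disjoint from the ideal $\{h:\Diamond_ah\notin w\}$. Together with $\Box_ag\wedge\Diamond_ah\le\Diamond_a(g\wedge h)$ and the order dual statements, this gives two standard facts [7, 9]. Each $R_a$ is forth-up and forth-down confluent. Moreover, $[R_a]h=\Box_ah$ and $\langle R_a\rangle h=\Diamond_ah$.

Put $H^+=H$ and $H^-=\{-h:h\in H\}$. The axioms are self-dual. So both lattices, with the operators $[R_a]$ and $\langle R_a\rangle$, satisfy all axioms and rules of $\mu\mathrm{WK}$.

The upward closure of $g\cap-h$ is $g\ominus h$, and its downward closure is $-(g\to h)$. Hence $B$ is closed under both closures. Also, for each $b\in B$, each of $H^+$ and $H^-$ has a largest member disjoint from $b$.

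Fix a stratified formula $\varphi$ that is not derivable.

- Its *atoms* are its free variables and its subformulas of the form $\alpha\to\beta$ or $\alpha\ominus\beta$.
- Its *components* are $\varphi$ and the arguments $\alpha,\beta$ of these subformulas.
- The *depth* of a formula is its nesting depth of $\to$ and $\ominus$. Let $d$ be the depth of $\varphi$.

By stratification, each component $\psi$ is $\sigma(\alpha_1,\dots,\alpha_n)$ with $\sigma$ plain and the $\alpha_j$ atoms. We take two automata from Lemma 7.3. The first is for $\sigma$, and is solved in $H^+$ with its variables denoting the sets $\alpha_j$. The second is for $\sigma^\partial$, and is solved in $H^-$ with its variables denoting the sets $-\alpha_j$. Their initial states satisfy
$$\psi\subseteq\|q_\psi^+\|,\qquad-\psi\subseteq\|q_\psi^-\| .\tag{3}$$
Let $Q$ be the disjoint union of all these automata.

The *type* of $w\in X$ consists of the atoms and components belonging to $w$ and the states $q\in Q$ with $w\in\|q\|$. The points of a given type form a member of $B$. Each of the finitely many sets involved is an upset or a downset. So the type changes only a bounded number of times along any chain.

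Consider a finite rooted tree with ordered children, in which each node has a type and each edge is directed *up* or *down*. The edges generate a partial order $\le$ on the nodes.

- A *realization* is an order-preserving map $x$ into $X$ that sends each node to a point of its type.
- The path from the root to a node $t$ splits into maximal *blocks* of equally directed edges. The *level* of $t$ is $d$ minus the number of blocks. The levels of $\le$-comparable nodes differ by at most one.
- The *address* of $t$ is the sequence of child positions leading to $t$. Addresses are well-ordered, first by length and then lexicographically.

**Definition 7.4.** A *moment* is such a tree that has a realization and no node of negative level. It is *saturated* if the following hold for every node $t$ and every atom whose depth is at most the level of $t$.

1. If $\alpha\to\beta$ is not in the type of $t$, then the type of some $s\ge t$ contains $\alpha$ but not $\beta$.
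2. If $\alpha\ominus\beta$ is in the type of $t$, then the type of some $s\le t$ contains $\alpha$ but not $\beta$.

**Lemma 7.5.** *There is a number $M$ with the following property. For every moment $T$ with a realization $x$, there are a saturated moment $T'$ with at most $M$ nodes, a realization $x'$ of $T'$, and a map $g:T\to T'$ such that:*

1. *$g$ preserves order, types and levels.*
2. *The address of $g(t)$ is at most that of $t$.*
3. *If these addresses are equal, then $x'(g(t))=x(t)$.*

*Proof.* Apply the following reductions as long as possible, restricting $x$ to the remaining nodes. Isomorphisms must respect types and directions, including the direction of the edge from which a subtree hangs.

(a) If two sibling subtrees are isomorphic, delete the later one and map it onto the earlier one.

(b) Suppose that $t$ and its parent $p$ are reached in the same block and have the same type. Suppose also that each subtree hanging from $t$ in the opposite direction is isomorphic to one hanging from an earlier node reached in that block. Map these subtrees onto their copies, map $t$ to $p$, and delete $t$ and these subtrees. Append the remaining children of $t$ to the children of $p$.

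Both reductions satisfy conditions 1–3, and they send each deleted node to a strictly smaller address.

The resulting trees have bounded size. To see this, we use induction on $k$ to bound the number of isomorphism classes of subtrees rooted at level $k$. By (b), each step along a block after the first either changes the type or introduces a new class of subtrees of level $k-1$. So blocks have bounded length, and the subtrees have bounded height. By (a), they have bounded size. By (a) again, the root has boundedly many children.

Now add the missing witnesses, each as a new last child, using a witness in $X$. A new node has a different type from its parent, since otherwise the parent would be its own witness. So new blocks have bounded length. Each node receives boundedly many children, and nodes of level $0$ receive none. The process therefore ends with a tree of bounded size. It changes no existing address. ∎

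### 7.4 The Model Construction Game

A *configuration* is a saturated moment with at most $M$ nodes, in which each node carries a list, without repetition, of all states in its type. A *slot* is a pair consisting of a possible address and a possible position in a list. There are finitely many slots. A configuration also marks some slots as *fresh*, including all unoccupied ones. For an occupied slot $j$, write $t_j$ for its node and $q_j$ for its state.

Choose $w\in X$ with $\varphi\notin w$, and apply Lemma 7.5 to the one-node moment realized by $w$. With arbitrary lists and all slots fresh, this gives the initial configuration. Two players, Builder and Spoiler, play rounds as follows.

1. For each occupied slot $j$, Builder chooses an option of $q_j$ whose set $P$ holds according to the type of $t_j$.
2. Spoiler chooses a *demand*: an occupied slot, an agent $a$, and a state $r$ in the set $N_a$ of that slot's option. The *successor state* of this slot is $r$. For every other occupied slot, it is the state $q_a$ of that slot's option.
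3. Builder gives the nodes new types, so that a moment $T$ results and the type of each node contains the successor states of its slots. She chooses $T'$ and $g$ as in conditions 1 and 2 of Lemma 7.5.

The next configuration is based on $T'$. If $g(t)$ has the same address as $t$, its list begins with the successor states of the slots of $t$, in order and with later repetitions deleted. A slot of such a node is not fresh if its successor state survives in the same position. All other slots are fresh, and the lists are completed in a fixed order.

A player who cannot move loses. Builder wins an infinite play if, in every slot that is fresh only finitely often, the highest priority seen infinitely often is even. By the Büchi–Landweber theorem [12], one player has a finite-memory winning strategy.

**Lemma 7.6.** *Builder has a winning strategy.*

*Proof.* Otherwise, fix a finite-memory winning strategy for Spoiler. Let $G$ be the finite graph of pairs of a configuration and a memory state that are reachable under it, with an edge for each round. Builder loses every infinite path in $G$.

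An *approximation* $\theta$ assigns to each state $q$ a set $\theta(q)\subseteq\|q\|$ from the lattice, $H^+$ or $H^-$, in which $q$ is solved. It is *$k$-exact* if its values at the states of priority at most $k$ are the nested solution of their equations, with the remaining values as parameters. In that case $\theta(q)=f_q(\theta)$ for these states, and $\theta$ is also $(k-1)$-exact.

Let $\Theta=(\theta_j)_j$ assign an approximation to each slot. A vertex is *$\Theta$-live* if its moment has a realization $x$ with $x(t_j)\in\theta_j(q_j)$ for all slots $j$ that are not fresh.

*Claim 1. If the moment of a vertex $v$ has a realization with $x(t_j)\in f_{q_j}(\theta_j)$ for all occupied slots $j$, then some successor of $v$ is $\Theta$-live.*

Builder chooses options that witness these memberships. Spoiler's strategy is winning, so it supplies a demand $(j,a,r)$. Choose an $R_a$-successor of $x(t_j)$ in $\theta_j(r)$. Using the two confluence conditions along the edges of the tree, extend this choice to an order-preserving map $x'$ with $x(t)\,R_a\,x'(t)$ for all $t$. For every occupied slot $l$, the point $x'(t_l)$ lies in the $\theta_l$-value of the successor state of $l$. Builder uses the types of $x'$ and applies Lemma 7.5. Condition 3 of that lemma proves the claim.

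Say that $\Theta$ *suits* a set $Z$ of vertices if each slot $j$ satisfies one of the following:

- $\theta_j=\|\cdot\|$;
- $j$ is fresh nowhere in $Z$, and $\theta_j$ is $k$-exact for some $k$ bounding the priorities in slot $j$ on $Z$.

In that case, any realization showing that a vertex of $Z$ is $\Theta$-live satisfies the hypothesis of Claim 1. For fresh slots, this is because $q_j$ belongs to the type of $t_j$.

*Claim 2. If $\Theta$ suits $Z$ and no edge leads from $Z$ to a $\Theta$-live vertex outside $Z$, then no vertex of $Z$ is $\Theta$-live.*

We use induction on $|Z|$. If $Z$ is not strongly connected, split it into nonempty parts $Z_1,Z_2$ with no edge from $Z_2$ to $Z_1$. Apply the induction hypothesis first to $Z_2$ and then to $Z_1$. If $Z$ is a single vertex without a loop, apply Claim 1.

Otherwise, some infinite path in $Z$ visits every vertex of $Z$ infinitely often, and Builder loses it. So there is a slot $j$ that is fresh nowhere in $Z$ and whose highest priority $k$ on $Z$ is odd. The approximation $\theta_j$ is $k$-exact. Let $Z_0$ be the set of vertices of $Z$ at which slot $j$ has priority $k$.

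For $v\in Z_0$, let $b_v$ be the set of points $x(t_j)$, where $x$ ranges over the realizations that satisfy the liveness conditions of $v$ in all slots other than $j$. Root the tree at $t_j$ and work inwards from the leaves. This computes $b_v$ from members of $B$ by intersections and upward and downward closures. Hence $b_v\in B$.

Define an approximation $\theta'$ as follows.

- Above priority $k$, it agrees with $\theta_j$.
- For $q$ of priority $k$, $\theta'(q)$ is the largest subset of $\theta_j(q)$ in the lattice of $q$ that is disjoint from $b_v$ for all $v\in Z_0$ with state $q$ in slot $j$.
- Below priority $k$, solve the equations again.

Then $\theta'$ is $(k-1)$-exact and $\theta'\le\theta_j$. Let $\Theta'$ be $\Theta$ with $\theta'$ in place of $\theta_j$.

No vertex of $Z_0$ is $\Theta'$-live, by construction. No successor of $Z$ outside $Z$ is $\Theta'$-live, since $\theta'\le\theta_j$. As $\Theta'$ suits $Z\setminus Z_0$, the induction hypothesis shows that no vertex of $Z$ is $\Theta'$-live.

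Now let $v\in Z_0$ have state $q$ in slot $j$. It has no $\Theta'$-live successor, so Claim 1 gives $f_q(\theta')\cap b_v=\emptyset$. Also $f_q(\theta')\subseteq f_q(\theta_j)=\theta_j(q)$ for every $q$ of priority $k$. Hence $f_q(\theta')\subseteq\theta'(q)$ for all these $q$. Since $k$ is odd, $\theta_j$ is the least prefixed point at priority $k$. So $\theta'=\theta_j$ and $\Theta'=\Theta$, which proves Claim 2.

Apply Claim 2 to all of $G$, with every $\theta_j=\|\cdot\|$. It says that the initial vertex is not live. But the initial moment has a realization, a contradiction. ∎

### 7.5 Completeness

*Proof of Theorem 7.2.* Soundness is routine. It suffices to falsify the underivable formula $\varphi$ in a finite expanding model.

Fix a finite-memory winning strategy for Builder, and form the finite graph of pairs of a configuration and a memory state that are reachable under it. Take the disjoint union of the moments at its vertices, with their orders and with the valuation given by the types. For each demand with agent $a$, add the graph of the corresponding map $g$ to the relation of $a$. These maps are total and order-preserving, so the model is expanding.

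We prove the following by induction on $k$: *at each node of level at least $k$, an atom or component of depth at most $k$ is true iff it belongs to the type.*

Consider atoms first. Variables are immediate. For $\alpha\to\beta$ and $\alpha\ominus\beta$, the induction hypothesis applies to $\alpha$ and $\beta$ at all comparable nodes. One direction then follows from realizability, and the other from saturation.

Now let $\psi=\sigma(\alpha_1,\dots,\alpha_n)$ be a component in the type of $t$. By (3), $q_\psi^+$ is in the list of $t$. Unravel the modal relations from $t$ along Spoiler's demands, and label the root by $q_\psi^+$. At a node labelled $q$, use the option that Builder chooses for the slot holding $q$. Label each child by the successor state of that slot.

We check that this is a run. Levels are preserved, so the sets $P$ are true by the case for atoms. The conditions on children hold by the rules of the game. Along an infinite branch, the address never increases and so is eventually constant. From then on, the position of our state in the list never increases, so it too is eventually constant. The branch thus ends up in one slot that is never fresh again. Since Builder wins, the parity condition holds.

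By Lemma 7.3, $\psi$ is true at $t$. If $\psi$ is not in the type of $t$, the same argument with $q_\psi^-$ and $\sigma^\partial$ shows that $\psi$ is false. In particular, $\varphi$ fails at the root of the initial moment.

For $\mu\mathrm{biLTL}$, the canonical relation is a total function. Replace $\Diamond$ by $\Box$ in $\sigma$ and $\sigma^\partial$ before applying Lemma 7.3, so that all sets $N_a$ are empty. Give Spoiler a single move, in which every slot passes to its state $q_a$. The proof is otherwise unchanged, and the relation of the resulting model is a total function.

Finally, derivations and finite countermodels can both be enumerated, which gives decidability. ∎

### 7.6 The Limits of Theorem 7.2

Co-implication is needed in derivations even when the conclusion does not contain it. Consider the formula
$$\nu x.((p\vee q)\wedge\Box x)\to\nu x.(p\wedge\Box x)\vee\mu x.(q\vee\Diamond x).$$
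It is valid over expanding models. As in [5] and [29, Chapter 7], interpret it in the open subsets of $\mathbb R$. Let $p=(-\infty,1)$ and $q=(0,\infty)$, and let both modalities take preimages under doubling. All axioms and rules without $\ominus$ are sound there, but the formula fails at $0$.

Stratification is needed too.

**Proposition 7.7.** *Validity of arbitrary formulas with co-implication is $\Pi^1_1$-hard over both classes of models in Theorem 7.2.*

*Proof.* It is $\Sigma^1_1$-complete to decide whether a finite tile set tiles $\omega\times\omega$ with a given tile $\tau_0$ at the origin and infinitely often in the first column [13].

Put $E\psi=\top\ominus\neg\psi$. This holds at $w$ iff $\psi$ holds at some $u$ with $w\ge v\le u$ for some $v$. Take a variable $p_{\tau,c}$ for each tile $\tau$ and each $c\in\mathbb Z/3$. Let $\psi$ be the conjunction of the following formulas:

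- $\neg(p_{\tau,c}\wedge p_{\tau',c})$ for $\tau\ne\tau'$;
- $p_{\tau,c}\to E\bigvee_{\tau'}p_{\tau',c+1}$;
- $\neg(p_{\tau,c}\wedge Ep_{\tau',c+1})$ if $\tau'$ does not fit to the right of $\tau$;
- $p_{\tau,c}\to\Box\bigvee\{p_{\tau',c}:\tau'\text{ fits on top of }\tau\}$.

Let $\theta$ be
$$p_{\tau_0,0}\ \wedge\ \nu y.\mu z.\Diamond\big((p_{\tau_0,0}\wedge y)\vee z\big)\ \wedge\ \nu x.\big(\psi\wedge\Box x\wedge\neg(\top\ominus x)\big).$$
The last conjunct makes $\psi$ true at every world reachable by $\le$, $\ge$ and the modal relation.

If $w_0\models\theta$, there is a zigzag $w_0\ge v_0\le w_1\ge v_1\le\cdots$ in which each $w_n$ satisfies some $p_{\tau,\,n\bmod 3}$. The second conjunct gives a modal path from $w_0$ with $p_{\tau_0,0}$ true infinitely often. By confluence, the whole zigzag moves along this path. Its successive images are the rows of a tiling.

Conversely, given a tiling, take one zigzag for each row, with the tiles at the upper points and no variables true at the lower points. Map each zigzag onto the next. This is a total functional expanding model satisfying $\theta$. So $\neg\theta$ is valid iff no such tiling exists. ∎

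## 8 Conclusion

This paper studied intuitionistic modal logic with arbitrary fixed points. The main results are the following.

1. Kozen's axioms are complete for the intuitionistic modal μ-calculus over iK, CK, WK and iA.
2. These logics have uniform and Lyndon interpolation, whereas IM lacks Craig interpolation. This answers Question 2 of [29].
3. With co-implication, Kozen's axioms are complete for stratified formulas over expanding models, in branching and in linear time. These formulas have the finite model property and a decidable validity problem.

Two problems about expanding models remain open. The derivations supplied by Theorem 7.2 pass through Theorem 5.3, and so may contain formulas that are not stratified.

**Question 1.** *Does every stratified formula that is valid over expanding models have a derivation consisting of stratified formulas?*

The proof of Proposition 7.7 depends on co-implication.

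**Question 2.** *Is the full intuitionistic μ-calculus without co-implication decidable over expanding models?*
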